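\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Hs}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\begin{document}
\parskip 8pt

\begin{titlepage}
\begin{center}
{\Large\bf Scattering and Poisson Algebra of the Noncommutative
Principal Chiral Model with Wess-Zumino Term at Finite Deformation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
We solve the classical scattering problem of the $U(N)$ principal chiral
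model with Wess-Zumino term on two-dimensional Moyal space-time, where time
is noncommutative. For every real value of the deformation parameter
$\theta$, and for rapidly decreasing incoming currents of any size, there is
exactly one global scattering solution. It differs from the ordinary solution
by a Schwartz function on space-time, so the scattering map and the conserved
quantities do not depend on $\theta$. The phase spaces for different $\theta$
are symplectically isomorphic. We obtain the Poisson algebra of the currents
in closed form and prove that the local conserved quantities, after a
necessary correction of their densities, are in involution. The known
Seiberg-Witten series is asymptotic to the exact solution and can diverge.
\end{abstract}
\vspace{1cm}
PACS: 11.10.Nx, 02.30.Ik
\end{titlepage}

The principal chiral model is among the best understood integrable field
theories. It has a Lax pair \cite{Lax} and infinitely many non-local conserved
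quantities \cite{BIZZ}. With or without a Wess-Zumino term, it also has local
conserved quantities in involution \cite{EHMM}. Its solutions are recovered
from characteristic data by a factorization in the spectral parameter
\cite{Kri}, and for a compact group this construction is global \cite{Bra}.

Much less is known when the product of fields is deformed into the Moyal
product.\footnote{We put $x^\pm=(t\pm\sigma)/2$,
$\p_\pm=\p_t\pm\p_\sigma$ and $d^2x=dx^+dx^-$. The product is the oscillatory
integral
\[
(f\star h)(x)=\frac1{4\pi^2}\int d^2k\,d^2w\;e^{-ik\cdot w}
f\bigl(x^+-\tfrac\theta2k_-,\,x^-+\tfrac\theta2k_+\bigr)\,h(x+w),
\]
so that $[x^+,x^-]_\star=i\theta$. Here $\theta$ is a real number.}
In two dimensions the field equation then becomes non-local in time, which in
general spoils causality and unitarity \cite{time}. The non-linear existence
theorems of Ref.~\cite{Dur} keep time commutative. For linear equations that
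are non-local in time, Lechner and Verch \cite{LV} constructed scattering
operators at small coupling and showed that the Cauchy problem can be
ill-posed. For integrable models the general results are algebraic or
perturbative. Non-local charges of the noncommutative principal chiral model
were found in Ref.~\cite{CM}, and factorization methods were carried over to
Moyal algebras in Ref.~\cite{Tak}. Dimakis and M\"uller-Hoissen \cite{DMH}
used the Seiberg-Witten map to turn each ordinary principal chiral field into
a formal power series solution, and left its convergence open. Moreno and
Schaposnik \cite{MS} gave a similar map at the Wess-Zumino-Witten point. For a
noncommutative sine-Gordon model, the tree amplitudes computed in
Ref.~\cite{SG} are causal. Saleem, Hassan and Siddiq \cite{SHS} developed the
Lax formalism for a general Wess-Zumino coupling. They asked for the Poisson
algebra of the currents, and whether the local conserved quantities are in
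involution.

In this letter we solve the model of Ref.~\cite{SHS} at finite $\theta$ and
answer both questions. We first correct the local conservation laws. We then
show that the iterative procedure converges on every solution, in spite of the
non-locality in time, and combine this with the Lax formalism to prove
existence and uniqueness. Next we compute the Poisson brackets, and at the end
we compare the exact solution with its expansion in $\theta$. We know of no
earlier existence and uniqueness theorem for large data in a non-linear field
theory with noncommutative time.

The field of the model is an $N\times N$ matrix with
$g\star g^\dagger=g^\dagger\star g=1$, and the action is
\[
S=\frac\beta2\int d^2x\,\Tr(\p_+g^{-1}\star\p_-g)+\kappa S_{WZ},
\]
where $\kappa$ is real and $\kappa=\pm1$ are the Wess-Zumino-Witten points.
From now on all products, powers, inverses and commutators of fields are taken
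with $\star$, and we usually omit the symbol. The currents and the field
equation are
\begin{equation}
j_\pm=-g^{-1}\p_\pm g,\qquad J_\pm=\tfrac12(1\pm\kappa)j_\pm,\qquad
\p_-J_++\p_+J_-=0 .\label{eom}
\end{equation}
Together with the identity $\p_-j_+-\p_+j_-+[j_+,j_-]=0$ this gives
\begin{equation}
\p_\mp j_\pm=[J_\mp,j_\pm],\label{jeq}
\end{equation}
and hence a system that does not contain $\kappa$,
\begin{equation}
\p_-J_+=[J_-,J_+],\qquad \p_+J_-=[J_+,J_-].\label{Jeq}
\end{equation}
Put $\mu_\pm=1+z^{\pm1}$, so that $\mu_++\mu_-=\mu_+\mu_-$. Then (\ref{Jeq})
is equivalent to the zero-curvature condition
\begin{equation}
\mu_+\p_-J_+-\mu_-\p_+J_-+\mu_+\mu_-[J_+,J_-]=0
\qquad\mbox{for all }z\neq0.\label{flat}
\end{equation}

We now specify the class of fields. Let $\B$ consist of the smooth matrix
functions on $\R^2$ that are bounded together with all their derivatives, and
let $\Sc\subset\B$ be the Schwartz functions. For $\theta\ne0$, Weyl
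quantization with $x^+\mapsto\xi$ and $x^-\mapsto-i\theta\p_\xi$ represents
$f\in\B$ by an operator $\Op f$ on $L^2(\R,\C^N)$, and we write $\|f\|$ for
its norm. For $\theta=0$, $\|f\|$ is the supremum norm. We use four standard
facts of the Weyl calculus \cite{Weyl}.
\begin{itemize}
\item[(W1)] $\B$ is an associative algebra with involution $\dagger$ and
derivations $\p_\pm$, in which $\Sc$ is an ideal. For $\phi\in\Sc$ the $\star$
may be dropped in $\int f\star\phi$ and $\int\phi\star f$. The product is
smooth in $(\theta,f,h)$, with
$\p_\theta(f\star h)=\frac i2(\p_+f\star\p_-h-\p_-f\star\p_+h)$. It is the
ordinary product if both factors depend only on $x^+$, or both only on $x^-$.
\item[(W2)] If $f_k\to f$ and $h_k\to h$ locally uniformly while staying
bounded in $\B$, then $f_k\star h_k\to f\star h$ in the same sense. Also
$(\Op f_k)\varphi\to(\Op f)\varphi$ in Schwartz space for each Schwartz
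function $\varphi$.
\item[(W3)] There are $C$ and $\ell$, uniform for bounded $\theta$, with
$\|f\|\le C\sum_{|\alpha|\le\ell}\sup|\p^\alpha f|$ and
$\sup|f|\le C\sum_{|\alpha|\le\ell}\|\p^\alpha f\|$.
\item[(W4)] $\Op f$ is bounded on $wL^2$ whenever $w\ge1$ is smooth and all
its derivatives of positive order are bounded.
\end{itemize}
Let $\I_\pm$ be the set of $f\in\B$ whose pointwise products with all powers
of $x^\pm$ lie in $\B$. The formulas
\begin{equation}
x^\pm\star f=x^\pm\cdot f\pm\tfrac{i\theta}2\p_\mp f,\qquad
[x^\pm,f]_\star=\pm i\theta\,\p_\mp f\label{xf}
\end{equation}
show that $\I_\pm$ are two-sided ideals. Their intersection is $\Sc$. We work
in the algebra
\[
\A=\{f\in\B:\ \p_+f\in\I_+,\ \p_-f\in\I_-\},\qquad\mbox{and put}\quad
\A_\pm=\A\cap\I_\pm .
\]
A \emph{scattering solution} is a $\star$-unitary $g\in\A$ that satisfies
(\ref{eom}). Its currents $j_\pm\in\A_\pm$ are a left-moving and a
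right-moving wave packet.

Each $f\in\A$ extends continuously to the square $[-\infty,\infty]^2$. We call
the edges $x^\pm=-\infty$ incoming and the other two outgoing. The corners
$(-\infty,+\infty)$ and $(+\infty,-\infty)$ are left and right spatial
infinity. The restriction of $f$ to an edge is a limit of translates of $f$.
By (W1) and (W2), \emph{restriction to an edge turns the $\star$-product into
the ordinary product}. An element of $\A$ lies in $\Sc$ exactly when it
vanishes on all four edges. For $f_\pm\in\A_\pm$ we write $f_\pm^\inn(x^\pm)$
for the restriction to $x^\mp=-\infty$. The integral
$\p_\pm^{-1}=\int_{-\infty}^{x^\pm}$ maps $\A_\pm$ into $\A$.

By \emph{incoming data} we mean values of $g$ on the two incoming edges. These
are smooth $U(N)$-valued functions $g_\pm(x^\pm)$ with Schwartz derivatives
and a common limit $g_*=g_\pm(-\infty)$. Our main result is the following.

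\noindent{\bf Theorem.} {\it Let $N\ge1$, and let $\kappa$ and $\theta$ be any
real numbers.

\noindent(a) For all incoming data there is exactly one scattering solution
$g_\theta$. It depends smoothly on $\theta$ and on parameters in the data.

\noindent(b) $g_\theta-g_0\in\Sc$. The map from incoming to outgoing data is a
bijection that does not depend on $\theta$. The local quantities (\ref{In})
and the non-local quantities (\ref{M}) are conserved and do not depend on
$\theta$.

\noindent(c) With the values at spatial infinity held fixed,
$g_0\mapsto g_\theta$ is a symplectic isomorphism. The Poisson algebra of the
currents is given by (\ref{PB}) and (\ref{Fj}). The local quantities with
$n\ge2$ are in involution, and their Hamiltonian vector fields preserve all
the non-local ones.}

We begin with the local conserved quantities. From (\ref{jeq}) we get
$\p_\mp\Tr j_\pm^n=\Tr[J_\mp,j_\pm^n]$. Equation (4) of Ref.~\cite{SHS} sets
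the right-hand side to zero. However, the matrix trace is not cyclic for the
$\star$-product, and (\ref{counter}) below is a counterexample. The remedy,
known from other noncommutative hierarchies \cite{Str}, is Strachan's product.
We write its trace as
\[
f\diamond h=\frac i2\int_{-\theta}^{\theta}d\tau\,\Tr(f\star_\tau h).
\]
Since $\Tr(h\star_\theta f)=\Tr(f\star_{-\theta}h)$, (W1) gives
\begin{equation}
\Tr[f,h]=\p_+(f\diamond\p_-h)-\p_-(f\diamond\p_+h).\label{comm}
\end{equation}
Both $\diamond$-products are Schwartz functions if $f\in\I_\pm$ and
$h\in\I_\mp$, or if one of $f,h$ lies in $\Sc$. For scalar
$\rho_\pm\in\A_\pm$ with $\p_-\rho_++\p_+\rho_-=0$, Stokes' theorem gives at
every time $t$
\begin{equation}
\frac12\int d\sigma\,(\rho_++\rho_-)
=\int dx^+\rho_+^\inn+\int dx^-\rho_-^\inn .\label{flux}
\end{equation}
By (\ref{comm}) this applies to $\rho_+=\Tr j_+^n+J_-\diamond\p_+j_+^n$,
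$\rho_-=-J_-\diamond\p_-j_+^n$, and to the analogous current for $j_-^n$. The
conserved quantities are therefore
\begin{equation}
I_n^\pm=\frac12\int d\sigma\,\bigl(\Tr j_\pm^n
+2J_\mp\diamond\p_\sigma j_\pm^n\bigr)
=\int dx^\pm\,\Tr(j_\pm^\inn)^n .\label{In}
\end{equation}

We turn to the iterative procedure of Ref.~\cite{BIZZ}, which we use in the
light-cone form
\begin{equation}
f_\pm^{(0)}=1,\qquad f_\pm^{(k+1)}=\p_\pm^{-1}\bigl(J_\pm f_\pm^{(k)}\bigr),
\qquad \tilde\chi_\pm=\sum_{k\ge0}\mu_\pm^kf_\pm^{(k)} .\label{iter}
\end{equation}
We claim that \emph{if $J_\pm\in\A_\pm$ satisfy (\ref{Jeq}), then the series
$\tilde\chi_\pm$ converge as tempered distributions for all complex values of
$\mu_\pm$.} This is the key to uniqueness. For $\theta=0$ it follows from the
bound $C^k/k!$ for ordered integrals. For $\theta\ne0$ the ordering is lost,
and we shall use the field equation instead. It is enough to treat
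$\tilde\chi_+$, because exchanging the labels $+$ and $-$ only changes the
sign of $\theta$.

Let $\tau_af(x^+,x^-)=f(x^+,x^-+a)$, where $a=\pm\infty$ means restriction to
an edge. On $\Hs=(\xi+i)L^2(\R,\C^N)$ define
\[
(K_a\varphi)(\xi)=\int_{-\infty}^\xi d\xi'\,
\bigl(\Op(\tau_aJ_+)\varphi\bigr)(\xi'),\qquad a\in[-\infty,\infty].
\]
This operator is unitarily equivalent to $\Gamma\Op(\tau_ab)$ on $L^2$. Here
$b=(x^++i)\star J_+\star(x^++i)\in\A$, and $\Gamma$ has the square-integrable
kernel $(\xi+i)^{-1}(\xi'+i)^{-1}$ on $\xi'<\xi$. Thus $K_a$ is compact. By
(W2) and (W3), $\Op(\tau_ab)^\dagger$ is bounded and strongly continuous in
$a$. As $\Gamma$ is compact, $K_a$ is norm continuous on $[-\infty,\infty]$.
At $a=\pm\infty$ it is an ordinary Volterra operator, with spectrum $\{0\}$.

Let $\Hs_0$ consist of the $\varphi\in\Hs$ that are square integrable on
$\xi<0$. For $\varphi\in\Hs$ the function $\Op(\tau_aJ_+)\varphi$ lies in
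$(\xi+i)^{-k}L^2$ for every $k$. It follows that
\begin{equation}
\ker(1-\mu K_a)=\{\varphi\in\Hs_0:\
\p_\xi\varphi=\mu\Op(\tau_aJ_+)\varphi\}.\label{ker}
\end{equation}
Suppose $\mu\ne1$, and put $\mu_+=\mu$, $\mu_-=\mu/(\mu-1)$. For real $a$ let
$c_a$ solve the linear equation
\[
\p_ac_a=\mu_-(\tau_aJ_-)c_a,\qquad c_0=1.
\]
Its Dyson series converges to an invertible element of $\A$, by the estimate
(\ref{tame}) below. Because of (\ref{flat}), the expression
$R_a=\p_+c_a-\mu(\tau_aJ_+)c_a+\mu c_aJ_+$ satisfies
$\p_aR_a=\mu_-(\tau_aJ_-)R_a$. Since $R_0=0$, it vanishes for all $a$. With
$\Op(\p_+f)=[\p_\xi,\Op f]$ this reads
\[
\bigl(\p_\xi-\mu\Op(\tau_aJ_+)\bigr)\Op c_a
=\Op c_a\,\bigl(\p_\xi-\mu\Op J_+\bigr).
\]
By (W4), $\Op c_a$ maps $\Hs_0$ bijectively onto itself. The dimension of
(\ref{ker}) is therefore the same for all real $a$. It is zero for large
$|a|$, by norm continuity. Hence the spectrum of every $K_a$ is contained in
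$\{0,1\}$. The Riesz projection at the point $1$ is then norm continuous in
$a$ and vanishes at $a=\pm\infty$, so it vanishes identically. Thus every
$K_a$ has spectrum $\{0\}$. Cauchy's estimates for $(1-\mu K_a)^{-1}$ and the
compactness of $[-\infty,\infty]$ give
\begin{equation}
\lim_{k\to\infty}\ \sup_a\|K_a^k\|^{1/k}=0 .\label{qn}
\end{equation}

For a constant vector $e$ and real $a$ we have
$\Op(\tau_af_+^{(k)})e=K_a^ke$. Indeed, for $k\ge1$ both sides have the same
derivative by induction, and by (W2) both tend to zero as distributions when
translated towards $\xi=-\infty$. Moreover
$e^{-ip\xi}(\Op f)e^{ip\xi}=\Op(\tau_{\theta p}f)$. For
$\varphi=\int dp\,e^{ip\xi}\tilde\varphi(p)$ we conclude that
\[
\bigl\|\Op(f_+^{(k)})\varphi\bigr\|_\Hs
\le C\sup_a\|K_a^k\|\int dp\,|\tilde\varphi(p)| .
\]
By (\ref{qn}) and the Schwartz kernel theorem, the series of integral kernels
converges in $\Sc'$ for every $\mu_+$. The passage from kernels to Weyl
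symbols is an automorphism of $\Sc'$, and the claim follows.

We now construct the solution by means of the Lax formalism. The data give
anti-Hermitian Schwartz functions
$J_\pm^\inn=-\frac12(1\pm\kappa)g_\pm^{-1}\p_\pm g_\pm$. Let
$\psi_\pm(x^\pm;z)$ solve the ordinary differential equations
\[
\p_\pm\psi_\pm=\mu_\pm J_\pm^\inn\psi_\pm,\qquad\psi_\pm(-\infty;z)=1 .
\]
Following the commutative construction of Krichever \cite{Kri}, we look for a
factorization
\begin{equation}
\Psi(z)=\chi_+(z)\star\psi_-(z)=\chi_-(z)\star\psi_+(z),\label{fact}
\end{equation}
where $\chi_\pm$ and their inverses are entire $\A$-valued functions of
$\mu_\pm$, equal to $1$ at $\mu_\pm=0$. For $\theta\neq0$ this cannot be
solved point by point. We shall solve it with an auxiliary chiral field that
takes values in $\A$ and depends on two commuting variables $r,s$.

The Fr\'echet topology of $\A$ is given by the increasing norms
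\[
\|f\|_n=\sum_{|\alpha|\le n}\|\p^\alpha f\|
+\sum_\pm\ \sum_{k\ge1,\ k+|\alpha|<n}
\|(x^\pm)^k\star\p^\alpha\p_\pm f\| .
\]
By (W3) and (\ref{xf}), this topology does not depend on $\theta$. Apply the
Leibniz rule to $fh$. Whenever the distinguished derivative $\p_\pm$ falls on
$h$, move $(x^\pm)^k$ past the first factor by (\ref{xf}). Each commutator
trades one power of $x^\pm$ for one derivative, so
\begin{equation}
\|fh\|_n\le C_n\sum_{l=0}^n\|f\|_l\,\|h\|_{n-l},\label{tame}
\end{equation}
uniformly for bounded $\theta$. In particular, linear ordinary differential
equations in $\A$ are solved globally by their Dyson series.

The function $m(r,x)=-\log(e^{-r}+e^{-x})$ increases from $-\infty$ to $x$ as
$r$ runs over $\R$. Put
\[
U_\pm^0(r)=\p_rm(r,x^\pm)\,J_\pm^\inn\bigl(m(r,x^\pm)\bigr).
\]
This depends on $x^\pm$ only and vanishes at $x^\pm=-\infty$. By a change of
variable, the ordered exponential of $\mu_\pm\int dr\,U_\pm^0(r)$ is
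$\psi_\pm$. We have $|m-\min(r,x)|\le\log2$ and $\p_rm\le\min(1,e^{x-r})$, so
$\sup|U_\pm^0(r)|$ decreases rapidly in $r$. Furthermore
\[
\p_\pm U_\pm^0=\frac{\bigl(J_\pm^\inn+(J_\pm^\inn)'\bigr)(m)}
{4\cosh^2\frac12(x^\pm-r)}
\]
is a Schwartz function of $(r,x^\pm)$. Hence every norm $\|U_\pm^0(r)\|_n$
decreases rapidly. We substitute $r\to\tan\pi(r-\frac12)$ and absorb the
Jacobian, so that $U_\pm^0$ become continuous anti-Hermitian maps
$[0,1]\to\A$. The auxiliary problem on $[0,1]^2$ is
\begin{equation}
\begin{split}
U_+(r,s)&=U_+^0(r)+\int_0^sds'\,[U_-,U_+](r,s'),\\
U_-(r,s)&=U_-^0(s)+\int_0^rdr'\,[U_+,U_-](r',s).
\end{split}\label{gour}
\end{equation}

To solve it, start from $U_\pm^0$ and define $U_\pm^{k+1}$ by the linear
equations in which the commutators of (\ref{gour}) are replaced by
$[U_\mp^k,U_\pm^{k+1}]$. Inductively $U_\pm^{k+1}$ is conjugate to $U_\pm^0$
by a $\star$-unitary. So it is anti-Hermitian, and its norm $\|\cdot\|_0$ is
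bounded independently of $k$. This is why the data need not be small. Suppose
that the norms $\|\cdot\|_{n-1}$ of the iterates are uniformly bounded, and
put
\[
E_k=\sum_\pm\sup_{r,s}\,e^{-\Lambda(r+s)}\|U_\pm^k(r,s)\|_n .
\]
The estimate (\ref{tame}) is linear in the highest norm. It gives
$E_{k+1}\le C+C\Lambda^{-1}(E_k+E_{k+1})$, with $C$ independent of $k$ and
$\Lambda$. Taking $\Lambda=4C$ shows that $E_k$ is bounded. By induction on
$n$ the iterates are bounded in $\A$. The same weighted norms $D_k$ of the
differences $U_\pm^{k+1}-U_\pm^k$ then obey
$D_{k+1}\le C'\Lambda^{-1}(D_k+D_{k+1})$, and for $\Lambda=4C'$ they decrease
geometrically. The iterates therefore converge in every norm to a continuous
anti-Hermitian solution of (\ref{gour}). The same estimate shows that it is
unique.

These bounds are locally uniform in $\theta$ and in the data. They also bound
the solution of the linearization of (\ref{gour}), with a source, by that
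source. The difference of the solutions at two nearby parameter values obeys
a linear system of this type. By (W1) its source is of the order of the
increment. So the solution is Lipschitz in the parameters, and its difference
quotients converge to the solution of the differentiated system. Repeating the
argument proves smoothness in $\theta$ and in any parameters of the data.

Define $P_\pm(r,s)$ by
\[
\p_rP_+=\mu_+U_+P_+,\quad P_+(0,s)=1,\qquad
\p_sP_-=\mu_-U_-P_-,\quad P_-(r,0)=1 .
\]
For $\Phi=P_+(r,s)P_-(0,s)$, the expression $R=\p_s\Phi-\mu_-U_-\Phi$ vanishes
at $r=0$. It obeys $\p_rR=\mu_+U_+R$, by (\ref{gour}) and
$\mu_++\mu_-=\mu_+\mu_-$. Hence $R=0$, and $\Phi=P_-(r,s)P_+(r,0)$. At $r=s=1$
this is (\ref{fact}) with $\chi_\pm=P_\pm(1,1)$. These factors have the
required analyticity, and they are unitary for real $\mu_\pm$.

The two forms of (\ref{fact}) give
\[
\p_+\Psi\,\Psi^{-1}=\p_+\chi_+\,\chi_+^{-1}
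=\p_+\chi_-\,\chi_-^{-1}+\mu_+\,\chi_-J_+^\inn\chi_-^{-1}.
\]
This function of $z$ is entire, grows at most linearly and vanishes at
$z=-1$. It is therefore $\mu_+$ times a field independent of $z$. Treating
$\p_-$ in the same way, we obtain the linear system
\begin{equation}
\p_\pm\Psi=\mu_\pm J_\pm\Psi,\qquad
J_\pm=\chi_\mp J_\pm^\inn\chi_\mp^{-1}\Big|_{\mu_\mp=1}.\label{lin}
\end{equation}
The fields $J_\pm$ are anti-Hermitian and lie in $\A_\pm$. They satisfy
(\ref{Jeq}), which is the compatibility condition of (\ref{lin}). On the edge
$x^\mp=-\infty$ we have $U_\mp=0$, so that $\chi_\mp=1$, $\Psi=\psi_\pm$ and
$J_\pm=J_\pm^\inn$ there. For $\kappa\ne\pm1$ we set
\begin{equation}
g_\theta=g_*\,\Psi(z_*)^{-1},\qquad z_*=\frac{1-\kappa}{1+\kappa}.\label{g}
\end{equation}
Since $\mu_\pm(z_*)=2/(1\pm\kappa)$, this is a scattering solution with
currents $J_\pm$ and with the given data.

To prove uniqueness, let $\tilde J_\pm\in\A_\pm$ be any solution of
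(\ref{Jeq}) with the same incoming values, and form its series
$\tilde\chi_\pm$ as in (\ref{iter}). Regard them first as formal power series
in $\mu_+$, using $\mu_-=\mu_+/(\mu_+-1)$. The series
$\tilde\Psi=\tilde\chi_+\psi_-$ satisfies
$\p_+\tilde\Psi=\mu_+\tilde J_+\tilde\Psi$. By (\ref{flat}) so does
$(\p_--\mu_-\tilde J_-)\tilde\Psi$, which vanishes at $x^+=-\infty$ and hence
vanishes order by order. So $\tilde\Psi$ solves both equations of the linear
system. The same holds for $\tilde\chi_-\psi_+$. Both series equal $1$ at the
corner $(-\infty,-\infty)$, so they coincide. Therefore
\[
\tilde\chi_+\chi_+^{-1}=\tilde\Psi\Psi^{-1}=\tilde\chi_-\chi_-^{-1}
\]
as power series at $z=-1$. By (W1), tempered distributions can be multiplied
by elements of $\A$, by duality. The convergence proved above then shows that
the left side is an entire $\Sc'$-valued function of $z$, and the right side
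one of $1/z$. They agree near $z=-1$, and so define a holomorphic function on
the Riemann sphere. By Liouville's theorem it equals $1$. Thus
$\tilde\Psi=\Psi$ and $\tilde J_\pm=J_\pm$. For $\kappa\ne\pm1$, any
scattering solution $g$ with the given data therefore makes $g\Psi(z_*)$
constant, and so it equals (\ref{g}).

For $\kappa=1$ the field equation says that $j_+=j_+^\inn$. Its only solution
with the given data is $g_\theta=g_-g_*^{-1}\star g_+$. For $\kappa=-1$ the
solution is $g_\theta=g_+g_*^{-1}\star g_-$. By the uniqueness just proved for
(\ref{Jeq}), the currents satisfy (\ref{lin}) in these cases too. This
completes the proof of (a).

For (b), restrict (\ref{gour}) to any of the four edges of space-time. The
product becomes the ordinary one, and the data $U_\pm^0$ do not contain
$\theta$. By uniqueness for (\ref{gour}), the restrictions of $U_\pm$ are
independent of $\theta$. Hence so are those of $\Psi$ and $g_\theta$. For
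$\kappa=\pm1$ this is clear from the explicit formulas. Thus $g_\theta-g_0$
vanishes on all four edges and lies in $\Sc$. The reflection $x^\pm\to-x^\pm$
preserves the product and the field equation. So (a) also holds for outgoing
data, and the scattering map is a bijection.

The spectral parameter $\lambda$ of Ref.~\cite{SHS} is related to ours by
$\mu_\pm=\mp2\lambda/(1\mp\lambda(1\pm\kappa))$. The non-local quantities
$\bar Q^{\star(k)}$ defined there are generated by the solution of (\ref{lin})
that equals $1$ at left spatial infinity, evaluated at right spatial infinity.
At every time this gives
\begin{equation}
1+\sum_{k\ge1}\lambda^k\bar Q^{\star(k)}
=\psi_+(+\infty;z)\,\psi_-(+\infty;z)^{-1}.\label{M}
\end{equation}
The right-hand sides of (\ref{In}) and (\ref{M}) do not contain $\theta$,
which proves (b).

We come to the Poisson brackets. As time is noncommutative, we use the
covariant phase space \cite{cov}, whose points are the solutions. We write a
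variation as $\eta=-g^{-1}\delta g$, so that
$\delta j_\pm=\p_\pm\eta+[\eta,j_\pm]$. Up to a constant factor, which we
drop, $\delta S=\int d^2x\,\Tr\eta\,(\p_-J_++\p_+J_-)$ for $\eta\in\Sc$. The
linearized field equation is $L\eta=0$, where
\[
L\eta=\p_+\p_-\eta-[J_+,\p_-\eta]-[J_-,\p_+\eta].
\]
The symplectic current is read off from Green's identity for $L$. For
$\eta_1,\eta_2\in\A$, the Leibniz rule and (\ref{eom}) give
\begin{gather}
\Tr(\eta_2L\eta_1-\eta_1L\eta_2)\simeq\p_-\omega_++\p_+\omega_-,\nonumber\\
\omega_\pm=\tfrac12\Tr(\eta_2\p_\pm\eta_1-\eta_1\p_\pm\eta_2)
-\Tr\bigl(J_\pm[\eta_1,\eta_2]\bigr).\label{omega}
\end{gather}
Here $\simeq$ means equality up to cyclic reordering under the trace. Each
reordered monomial has a factor in $\Sc$, or one factor in $\I_+$ and another
in $\I_-$. By (\ref{comm}), the identity becomes exact after Schwartz
functions are added to $\omega_\pm$. These do not contribute on the edges.
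Integration gives
\begin{equation}
\int d^2x\,\Tr(\eta_2L\eta_1-\eta_1L\eta_2)=\Omega^\out-\Omega^\inn,\qquad
\Omega^\inn(\eta_1,\eta_2)=\sum_\pm\int dx^\pm\,\omega_\pm^\inn,\label{green}
\end{equation}
where $\Omega^\out$ is the same integral over the outgoing edges. For
solutions of $L\eta=0$ the completed current is conserved. Its charge is the
symplectic form $\Omega$, and by (\ref{flux}) it equals $\Omega^\inn$ at every
time.

The operator $L$ can be inverted exactly, in the spirit of the method of
squared eigenfunctions \cite{Kaup}. Let $\Ad_\Psi f=\Psi f\Psi^{-1}$ and
$\nabla_\pm=\Ad_\Psi\p_\pm\Ad_\Psi^{-1}=\p_\pm-\mu_\pm\ad J_\pm$. Using
(\ref{Jeq}) and $\mu_+=z\mu_-$ one finds
\[
L=\nabla_+\nabla_-+z\,(\ad J_+)\nabla_-+z^{-1}(\ad J_-)\nabla_+ .
\]
For $F\in\Sc$ put $H(z)=\Ad_\Psi\p_+^{-1}\p_-^{-1}\Ad_\Psi^{-1}F$.
Multiplication by $\psi_\mp$ on either side commutes with $\p_\pm^{-1}$. Hence
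(\ref{fact}) shows that
$\nabla_\mp H=\Ad_{\chi_\pm}\p_\pm^{-1}\Ad_{\chi_\pm}^{-1}F$, which is entire
in $z^{\pm1}$. The constant term in the Laurent series of $LH(z)$ is therefore
$F$, that is,
\begin{equation}
G_{\rm ret}F=\oint_{|z|=1}\frac{dz}{2\pi iz}\,H(z)\in\A,\qquad
LG_{\rm ret}F=F.\label{G}
\end{equation}
This solution vanishes on the incoming edges. Replacing
$\int_{-\infty}^{x^\pm}$ by $-\int_{x^\pm}^{\infty}$ gives a solution
$G_{\rm adv}F$ that vanishes on the outgoing edges. Put
$X_F=(G_{\rm adv}-G_{\rm ret})F$. For $\eta\in\A$ with $L\eta=0$, equation
(\ref{green}) with $\eta_1=\eta$ and $\eta_2=G_{\rm adv}F$ becomes
\begin{equation}
\int d^2x\,\Tr(\eta F)=\Omega^\inn(\eta,X_F).\label{ham}
\end{equation}
In particular $\eta=0$ if its incoming values vanish. Conversely, all incoming
values occur, as one sees by differentiating the solution in (a) with respect
to the data. So the non-locality in time introduces no additional modes in
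$\A$.

We take as phase space the scattering solutions with prescribed values at the
two spatial infinities. Its tangent vectors are the anti-Hermitian solutions
$\eta\in\A$ of $L\eta=0$ that vanish at these two corners. We allow complex
combinations of them. Points and tangent vectors are both parametrized by
their incoming values. In these variables $\Omega=\Omega^\inn$ involves only
ordinary products, so $g_0\mapsto g_\theta$ preserves $\Omega$.

The form $\Omega$ is closed. Indeed, it is the exterior derivative of
$\frac12\sum_\pm\int dx^\pm\Tr(j_\pm\eta)$, plus
$-\frac\kappa2\int\Tr(j[\eta_1,\eta_2])$ taken along the incoming edges from
left to right. The last term is the transgression of the closed Cartan
three-form to paths with fixed ends. The form is also weakly non-degenerate.
If $\Omega(\eta,\cdot)=0$, then testing with compactly supported incoming
values gives $\p_\pm\eta=[J_\pm^\inn,\eta]$ on each incoming edge. As $\eta$
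vanishes at spatial infinity, $\eta=0$.

The Hamiltonian vector field $X$ of a functional $O$ is defined by
$\delta_\eta O=\Omega(\eta,X)$, and the bracket by
$\{O_1,O_2\}=\delta_{X_2}O_1$. Suppose that
$\delta_\eta O_i=\int d^2x\,\Tr(\eta F_i)$ with $F_i\in\Sc$. The field
$X_{F_i}$ vanishes at both spatial infinities, and by (\ref{ham}) it is the
Hamiltonian vector field of $O_i$. Write
$f_i(x;z)=\Psi^{-1}\star F_i\star\Psi$. Then (\ref{G}) gives
\begin{multline}
\{O_1,O_2\}=-\frac12\oint_{|z|=1}\frac{dz}{2\pi iz}\int d^2x\,d^2y\\
\times\bigl[\sgn(x^+-y^+)+\sgn(x^--y^-)\bigr]
\Tr\bigl(f_1(x;z)\cdot f_2(y;z)\bigr),\label{PB}
\end{multline}
where the dot is the ordinary matrix product. For a smeared current
$O=\int d^2x\,\Tr(\phi j_\pm)$ with $\phi\in\Sc$ one has
\begin{equation}
F=-\p_\pm\phi+[j_\pm,\phi].\label{Fj}
\end{equation}
Equations (\ref{PB}) and (\ref{Fj}) are the exact Poisson algebra of the
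currents. It is the free field bracket, dressed by $\Psi$ and averaged over
the spectral parameter.

The involution of the local quantities now follows. Let $n\ge2$ and
$X=n\,j_+^{n-1}$. By (\ref{jeq}) we have $\p_-X=[J_-,X]$, and then (\ref{Jeq})
and the Jacobi identity give $LX=-[J_-,[J_+,X]]=0$. The field $X$ vanishes at
$x^+=\pm\infty$, so it is a tangent vector. With all integrals taken on the
edge $x^-=-\infty$, (\ref{omega}) and (\ref{In}) give
\[
\Omega(\eta,X)=\int dx^+\,\Tr(X\p_+\eta)=\delta_\eta I_n^+ .
\]
Thus $I_n^+$ generates $\delta g=-n\,g\star j_+^{n-1}$. On the same edge
\[
\{I_l^+,I_n^+\}=l\,n\int dx^+\,\Tr\bigl(j_+^{l-1}\p_+j_+^{n-1}\bigr)
=\frac{l\,n(n-1)}{l+n-2}\int dx^+\,\p_+\Tr j_+^{l+n-2}=0 .
\]
The vector field $X$ does not change $j_-^\inn$. Hence $\{I_l^-,I_n^+\}=0$ and
$\delta_X\psi_-=0$. Finally $\delta_Xj_+^\inn=\p_+X^\inn$ gives
$\delta_X\psi_+=\frac12(1+\kappa)\mu_+X^\inn\psi_+$, which vanishes at
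$x^+=+\infty$. So $X$ preserves (\ref{M}). The argument for $I_n^-$ is the
same, and the proof of the theorem is complete.

We finish with the expansion in $\theta$. By (a) and (b), $g_\theta$ has a
Taylor series at $\theta=0$, and the remainder after the term of order $n$ is
$O(\theta^{n+1})$ in every Schwartz seminorm. As an example take $N=1$ and
$g_0=e^{-A(x^+)-B(x^-)}$, where $A$ and $B$ are smooth, imaginary and of
compact support. Then (\ref{jeq}) gives
\begin{equation}
\p_-\Tr j_+^n=-\frac{i\theta}2(1-\kappa)\,B''\,\bigl((A')^n\bigr)'
+O(\theta^2).\label{counter}
\end{equation}
For $\kappa\ne1$ this does not vanish, so the $\diamond$-terms in the local
conservation laws are needed. Multiples of the unit matrix give the same
example for every $N$.

For $\kappa=0$, it was shown in Ref.~\cite{DMH} that the Seiberg-Witten
equation, which in our conventions reads
\begin{equation}
\p_\theta g=\tfrac i4\,g\star[j_+,j_-]_\star,\label{SW}
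\end{equation}
turns an ordinary solution $g_0$ into a formal solution of (\ref{eom}). For a
scattering solution $g_0$ all its higher coefficients lie in $\Sc$. This
series is the Taylor series of $g_\theta$. Otherwise the first coefficient in
which they differ would give a non-zero Schwartz solution of $L\eta=0$ at
$\theta=0$, contrary to (\ref{ham}).

The series need not converge. In the example above, the coefficient of
$\theta^n$ is $g_0$ times a polynomial $T_n$ in the derivatives of $A$ and
$B$. By scaling, each monomial contains exactly $n$ derivatives in each
variable. The part of (\ref{SW}) bilinear in $A$ and $B$ is
$\frac i4[A',B']_\star$. So for even $n\ge2$ the monomial $A^{(n)}B^{(n)}$
occurs in $T_n$ with coefficient $(i/2)^n/n!$. Put
$A^{(n)}(0)=B^{(n)}(0)=ia_n$. Once $a_1,\dots,a_{n-1}$ are fixed, $T_n(0,0)$
is a quadratic polynomial in $a_n$ with non-zero leading coefficient. We can
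therefore choose real $a_n$ successively so that $|T_n(0,0)|\ge n!$ for all
even $n$. By Borel's lemma there are $A$ and $B$ of compact support with these
derivatives. For these data the Seiberg-Witten series diverges at the origin
for every $\theta\ne0$, although $g_\theta$ exists for every $\theta$.

In summary, the scattering solutions of the noncommutative principal chiral
model with Wess-Zumino term correspond one to one to those of the ordinary
model, at every finite $\theta$. The correspondence changes the field in the
interaction region, but it preserves the scattering map, the symplectic form
and the conserved quantities. The currents have the Poisson algebra
(\ref{PB}), and the corrected local quantities are in involution. The brackets
of the non-local quantities among themselves need a prescription at spatial
infinity already for $\theta=0$. We have not discussed it, but by (\ref{M})
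and part (c) the problem is the same for all $\theta$. Our results are
classical and concern rapidly decreasing currents. Periodic boundary
conditions, the supersymmetric model and the quantum theory are not covered.

\end{document}
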